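\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\bd}{\partial\Omega^h}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Degenerate limits of a nonlinear traction problem in a periodically perforated domain. Convergent expansions and a sharp existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} We study the Lam\'e equations outside a periodic array of holes of size $\epsilon$, when the traction on the holes is a nonlinear analytic function $G$ of the displacement. Dalla Riva and Musolino proved that a nondegenerate zero of the resultant $g(\xi)=\int G(t,\xi)\,d\sigma_t$ is the limit of a family of solutions which is analytic in $\epsilon$. We remove the nondegeneracy assumption. Every limit of solutions with bounded boundary values is the limit of a family which is analytic in $\epsilon^{1/N}$ for some $N$. At a zero of finite multiplicity $\mu$, at most $\mu$ such families, with $N\le\mu$, contain all nearby solutions, and both bounds are attained. We also determine which resultants guarantee that a family exists. The criterion is that the zero survives every analytic deformation of $g$, and in the plane we reduce it to an inequality between two integers. At an isolated zero a nonzero index is always sufficient. It is necessary in dimension two, and in no higher dimension.

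\vspace{11pt}
\noindent
{\bf MOS:} 35J65; 35B25; 74B05; 47J15; 14P15

\section{Introduction}\label{introd}

This article deals with a linearly elastic body which contains a periodic array of small holes and is loaded on their boundaries by a nonlinear traction law. The setting is that of Dalla Riva and Musolino \cite{DM}. The data
\[
n\ge2\,,\qquad m\ge1\,,\qquad \alpha\in]0,1[\,,\qquad \omega\in]1-(2/n),+\infty[
\]
are fixed throughout, with $n$ and $m$ integers. So are a real $n\times n$ matrix $B$, a diagonal matrix $q$ with positive diagonal entries $q_{jj}$, and a point $p$ of the cell $Q\equiv\Pi_{j=1}^n]0,q_{jj}[$. The shape of the holes is a bounded connected open set $\Omega^h\subseteq\R^n$ of class $C^{m,\alpha}$, which contains $0$ and has a connected exterior. We choose $\epsilon_0>0$ so that $\Omega^h_{p,\epsilon}\equiv p+\epsilon\Omega^h$ has its closure in $Q$ for $|\epsilon|<\epsilon_0$. The body occupies the set
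\[
\mathbb{S}[\Omega^h_{p,\epsilon}]^-\equiv\R^n\setminus\bigcup_{z\in\mathbb{Z}^n}\cl(\Omega^h_{p,\epsilon}+qz)\,.
\]
With $T(\omega,A)\equiv(\omega-1)(\mathrm{tr}A)I_n+A+A^t$ and $\epsilon\in]0,\epsilon_0[$, the problem for the displacement $u$ reads
\begin{equation}\label{bvp}
\left\{
\begin{array}{ll}
\mathrm{div}\,T(\omega,Du)=0&\text{in }\mathbb{S}[\Omega^h_{p,\epsilon}]^-\,,\\
u(x+qe_j)=u(x)+Be_j&\forall x\in\cl\mathbb{S}[\Omega^h_{p,\epsilon}]^-\,,\ \forall j\in\{1,\dots,n\}\,,\\
T(\omega,Du(x))\nu_{\Omega^h_{p,\epsilon}}(x)=G\bigl((x-p)/\epsilon,u(x)\bigr)&\forall x\in\partial\Omega^h_{p,\epsilon}\,.
\end{array}
\right.
\end{equation}
Here $\nu$ stands for the outward unit normal. The function $G$ maps $\bd\times W$ to $\R^n$, where $W\subseteq\R^n$ is open, and our only assumption on it is that
\begin{equation}\label{assG}
\xi\mapsto G(\cdot,\xi)\text{ is real analytic from $W$ to }C^{m-1,\alpha}(\bd,\R^n)\,.
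\end{equation}
Solutions are functions in $C^{m,\alpha}_{\mathrm{loc}}(\cl\mathbb{S}[\Omega^h_{p,\epsilon}]^-,\R^n)$ which map $\partial\Omega^h_{p,\epsilon}$ to $W$. We call
\[
g(\xi)\equiv\int_{\bd}G(t,\xi)\,d\sigma_t\qquad\forall\xi\in W
\]
the \emph{resultant} of $G$.

The main result of \cite{DM} is its Theorem 6.1. It assumes that $W=\R^n$, that the composition operator of $G$ is analytic (which implies \eqref{assG}), and that a vector $\tilde\xi$ satisfies
\begin{equation}\label{nondeg}
g(\tilde\xi)=0\,,\qquad\det Dg(\tilde\xi)\neq0\,.
\end{equation}
It yields a family of solutions $u(\epsilon,\cdot)$ converging to $Bq^{-1}(x-p)+\tilde\xi$, such that $u(\epsilon,x)$ and $u(\epsilon,p+\epsilon t)$ are convergent power series in $\epsilon$. Condition \eqref{nondeg} excludes, for instance, every law whose stiffness $D_uG(\cdot,\tilde\xi)$ vanishes. This leads to two questions.
\begin{enumerate}
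\item[(j)] What replaces the power series in $\epsilon$ when \eqref{nondeg} is dropped?
\item[(jj)] Which condition on $g$ is necessary and sufficient to guarantee a family of solutions with limit $Bq^{-1}(x-p)+\tilde\xi$?
\end{enumerate}

Our main Theorem \ref{thm:main} answers (j) with no assumption on $g$. If a single sequence of solutions approaches $\tilde\xi$, then there is a whole family for which the conclusions of \cite[Theorem 6.1]{DM} hold with $\epsilon^{1/N}$ in place of $\epsilon$. We call such a family a branch. A nonzero Brouwer degree of $g$ is enough to produce one. If $\tilde\xi$ has finite multiplicity $\mu$, then at most $\mu$ branches, with $N\le\mu$, contain all solutions whose boundary values stay in a compact subset of $W$ and have mean close to $\tilde\xi$ (Theorem \ref{thm:uniq}).

Theorem \ref{thm:crit} answers (jj). Every $G$ with resultant $g$ has a branch at $\tilde\xi$ if and only if the zero $\tilde\xi$ is \emph{persistent}, which means that no analytic deformation of $g$ removes it. The same theorem shows that the bounds above are optimal, and that \eqref{nondeg} is the exact condition under which $N=1$ is guaranteed. One might expect the persistent zeros to be the isolated zeros of nonzero index. This turns out to be false in every dimension. For $n=2$ we give an explicit criterion, which confirms the expectation for isolated zeros and shows that nonisolated zeros can be persistent (Theorem \ref{thm:plane}). For $n\ge3$ even an isolated zero of index $0$ can be persistent (Theorem \ref{thm:three}). We have no explicit test for persistence when $Dg(\tilde\xi)$ has rank less than $n-2$.

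The description of singularly perturbed problems by analytic maps is the functional analytic approach of Lanza de Cristoforis. We refer to \cite{La07} for a nonlinear Robin problem, to Dalla Riva and Lanza de Cristoforis \cite{DL} for elastostatics, and to the monograph \cite{DLM}. After \cite{DM}, Dalla Riva and Musolino \cite{DM2} proved a limiting property and a local uniqueness theorem for converging families of solutions. Falconi, Luzzini, and Musolino \cite{FLM} let the size of the cell vary as well, and Dalla Riva, Mishuris, and Musolino \cite{DMM} treated a linear Robin-type condition which degenerates on holes of fixed size. To our knowledge, degenerate zeros of $g$ have not been treated for problem \eqref{bvp}.

The combination of a Lyapunov--Schmidt reduction with Puiseux series is classical in bifurcation theory (cf., \textit{e.g.}, Buffoni and Toland \cite{BT}). The removal of a zero of index $0$ by a homotopy was studied by Coffman and Lebl \cite{CL}. They constructed semialgebraic and H\"older continuous homotopies and asked whether a smooth one always exists. Our results give an analytic homotopy for analytic maps of the plane, and a polynomial counterexample in $\R^3$. Our planar argument borrows the use of maximal isotropic submodules from Eisenbud and Levine \cite{EL}, and the construction of symmetric determinantal representations from unimodular lattices, as in Hanselka \cite{Ha}.

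The article is arranged as follows. Sections \ref{not} and \ref{prel} collect notation and known results. In Section \ref{form} we reduce problem \eqref{bvp} to an equation in $\R^n$. Sections \ref{rep} and \ref{uniq} contain the representation and uniqueness theorems. In Section \ref{real} we show that the reduced equation can be prescribed to any order in $\epsilon$, and we answer (jj). Sections \ref{plane} and \ref{three} treat persistent zeros in dimension two and three.

\section{Notation and classical facts}\label{not}

For maps of real variables, `analytic' means real analytic. We write $\mathbb{B}_n(\xi,\delta)$ for an open ball of $\R^n$, $\mathcal{L}(\cdot,\cdot)$ for spaces of bounded linear operators, and $\mathcal{A}^{(-1)}$ for the inverse of an operator $\mathcal{A}$. We set
\[
X^k\equiv C^{k,\alpha}(\bd,\R^n)\quad(0\le k\le m)\,,\qquad X\equiv X^{m-1}\,.
\]
The mean of $f$ on $\bd$ is $\langle f\rangle$, and $\Pi f\equiv f-\langle f\rangle$. The functions of mean zero form the subspaces $X^k_0$ and $X_0$. The composition operator of $G$ is $F_G[v](t)\equiv G(t,v(t))$. The \emph{boundary values} of a solution $u$ of \eqref{bvp} are the function $t\mapsto u(p+\epsilon t)$ on $\bd$, and the \emph{mean} of $u$ is the mean of this function.

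The \emph{index} $\ind(g,\tilde\xi)$ of an isolated zero is the Brouwer degree of $g$ on a small ball around it. The \emph{multiplicity} of a zero $\tilde\xi$ is the dimension of the quotient of the ring of convergent power series at $\tilde\xi$ by the ideal $(g_1,\dots,g_n)$. It is finite exactly when $\tilde\xi$ is isolated among the complex zeros. We shall use the following facts (see \cite{Lo,BM} for (A1), (A2), and \cite{Ch,AGV} for (A3), (A4)).

\begin{enumerate}
\item[(A1)] \emph{Curve selection.} If $S$ is semianalytic and $a\in\cl S$, there is an analytic curve $\gamma$, defined near $0$, such that $\gamma(0)=a$ and $\gamma(\tau)\in S$ for $\tau>0$.
\item[(A2)] \emph{\L ojasiewicz inequality.} Let $\phi,\psi$ be analytic near a compact semianalytic set $S$. If $\psi$ vanishes at the zeros of $\phi$ in $S$, then $|\phi|\ge c|\psi|^k$ on $S$ for some $c>0$ and some positive integer $k$.
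\item[(A3)] \emph{Conservation of number.} A map to $\C^l$ which is holomorphic near a closed ball of $\C^l$ and has no zero on its boundary has finitely many zeros in the ball. Their number, counted with multiplicity, is stable under small holomorphic perturbations. If the map depends holomorphically on a parameter, so does the sum of the values of a holomorphic function at these zeros. At a real zero of a real map, the modulus of the index is at most the multiplicity.
\item[(A4)] \emph{Puiseux theorem.} An irreducible germ of complex curve at $(0,\tilde\xi)\in\C\times\C^n$ which is not contained in $\{0\}\times\C^n$ has an injective holomorphic parametrization $\tau\mapsto(\tau^N,\Xi(\tau))$.
\end{enumerate}

\section{Preliminaries on periodic elastic layer potentials}\label{prel}

Let $\Gamma_{n,\omega}$ be the fundamental solution of $\Delta+\omega\nabla\mathrm{div}$, and let $\Gamma^q_{n,\omega}$ be its periodic analogue from \cite[Theorem 3.1]{DM}. The matrix $\Gamma^q_{n,\omega}$ is analytic outside $q\mathbb{Z}^n$, and $R^q_{n,\omega}\equiv\Gamma^q_{n,\omega}-\Gamma_{n,\omega}$ is analytic near $0$. An upper index $l$ selects the $l$-th column. For a density $\theta$ on $\bd$, and for $x\in\R^n$ and $t\in\bd$, we set
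\begin{align*}
v[\omega,\theta](x)&\equiv\int_{\bd}\Gamma_{n,\omega}(x-s)\theta(s)\,d\sigma_s\,,\\
w_*[\omega,\theta](t)&\equiv\mathrm{p.v.}\int_{\bd}\sum_{l=1}^n\theta_l(s)T(\omega,D\Gamma^l_{n,\omega}(t-s))\nu_{\Omega^h}(t)\,d\sigma_s\,,\\
\mathcal{V}_\epsilon\theta(t)&\equiv v[\omega,\theta](t)+\epsilon^{n-2}\int_{\bd}R^q_{n,\omega}(\epsilon(t-s))\theta(s)\,d\sigma_s\,,\\
\mathcal{A}_\epsilon\theta(t)&\equiv\frac12\theta(t)+w_*[\omega,\theta](t)+\epsilon^{n-1}\int_{\bd}\sum_{l=1}^n\theta_l(s)T(\omega,DR^{q,l}_{n,\omega}(\epsilon(t-s)))\nu_{\Omega^h}(t)\,d\sigma_s\,.
\end{align*}
We also set $\ell_B(t)\equiv Bq^{-1}t$ and $T_B\equiv T(\omega,Bq^{-1})\nu_{\Omega^h}\in X_0$. The next proposition gathers the linear theory that we need. Statement (i) is contained in \cite[Proposition 4.2, Lemma 5.1, and proof of Proposition 5.2]{DM}. For (ii), see \cite[Proposition 5.4 and its proof]{DM} and \cite[Theorem A.2]{DL}.

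\begin{prop}\label{prop:lin}
\begin{enumerate}
\item[(i)] Let $\epsilon\in]0,\epsilon_0[$. The formula
\begin{equation}\label{urep}
u(x)=\epsilon^{n-1}\int_{\bd}\Gamma^q_{n,\omega}(x-p-\epsilon s)\theta(s)\,d\sigma_s+Bq^{-1}(x-p)+c
\end{equation}
defines a bijection from the pairs $(\theta,c)\in X_0\times\R^n$ onto the functions of class $C^{m,\alpha}_{\mathrm{loc}}$ which satisfy the first two equations of \eqref{bvp}. On $\bd$ one has
\[
u(p+\epsilon\,\cdot)=c+\epsilon(\mathcal{V}_\epsilon\theta+\ell_B)\,,\qquad T(\omega,Du(p+\epsilon\,\cdot))\nu_{\Omega^h}=\mathcal{A}_\epsilon\theta+T_B\in X_0\,.
\]
\item[(ii)] Let $0\le k\le m-1$. Then $\mathcal{A}_0$ is a linear homeomorphism of $X^k_0$ onto itself. If $\cl\Omega^h\subseteq\mathbb{B}_n(0,R)$, then $v[\omega,\cdot]$ is continuous from $X^k$ to $C^{k+1,\alpha}(\cl\mathbb{B}_n(0,R)\setminus\Omega^h,\R^n)$.
\end{enumerate}
\end{prop}

Let $0\le k\le m-1$. By expanding $R^q_{n,\omega}$ in its Taylor series at $0$, we see that $\mathcal{A}_\epsilon\in\mathcal{L}(X^k_0,X^k)$ and $\mathcal{V}_\epsilon\in\mathcal{L}(X^k_0,X^{k+1})$ are analytic in $\epsilon$ near $0$. For $\epsilon>0$ the range of $\mathcal{A}_\epsilon$ lies in $X^k_0$, by (i) with $m$ replaced by $k+1$. By analyticity this holds for all small $\epsilon$. Hence there is $\epsilon_1\in]0,\epsilon_0[$ such that $\mathcal{A}_\epsilon$ is invertible in $X^k_0$ and
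\[
\mathcal{N}_\epsilon\equiv\Pi\mathcal{V}_\epsilon\mathcal{A}_\epsilon^{(-1)}\Pi\in\mathcal{L}(X^k,X^{k+1}_0)\,,\qquad\beta_\epsilon\equiv\Pi\ell_B-\mathcal{N}_\epsilon T_B\in X^m_0
\]
are bounded analytic functions of $\epsilon\in]-\epsilon_1,\epsilon_1[$, for all such $k$.

\section{Formulation of the problem in terms of a finite dimensional equation}\label{form}

We first rewrite \eqref{bvp} as a system for the mean and the oscillation of the boundary values.

\begin{prop}\label{prop:sys}
Let \eqref{assG} hold and let $\epsilon\in]0,\epsilon_1[$. The solutions of \eqref{bvp} correspond bijectively to the pairs $(\xi,w)\in\R^n\times X$ for which $F_G[\xi+\epsilon w]$ is defined, belongs to $X$, and satisfies
\begin{align}
&w=\mathcal{N}_\epsilon F_G[\xi+\epsilon w]+\beta_\epsilon\,,\label{sys1}\\
&\int_{\bd}F_G[\xi+\epsilon w]\,d\sigma=0\,.\label{sys2}
\end{align}
The solution associated with $(\xi,w)$ has boundary values $\xi+\epsilon w$ and mean $\xi$. It is given by \eqref{urep} with
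\begin{equation}\label{thetac}
\theta=\mathcal{A}_\epsilon^{(-1)}\bigl(\Pi F_G[\xi+\epsilon w]-T_B\bigr)\,,\qquad c=\xi-\epsilon\langle\mathcal{V}_\epsilon\theta+\ell_B\rangle\,.
\end{equation}
\end{prop}

\begin{pf}
The function \eqref{urep} has boundary values $\xi+\epsilon w$, where $\xi=c+\epsilon\langle\mathcal{V}_\epsilon\theta+\ell_B\rangle$ and $w=\Pi(\mathcal{V}_\epsilon\theta+\ell_B)$. It solves \eqref{bvp} exactly when $\mathcal{A}_\epsilon\theta+T_B=F_G[\xi+\epsilon w]$. The mean of this equation is \eqref{sys2}, and its image under $\Pi$ is the first equality in \eqref{thetac}. Inserting this $\theta$ in the formula for $w$ gives \eqref{sys1}. Conversely, given a solution of \eqref{sys1} and \eqref{sys2}, we define $(\theta,c)$ by \eqref{thetac} and reverse these steps.
\end{pf}

To solve \eqref{sys1} we need two estimates for $F_G$.

\begin{lem}\label{lem:comp}
Let \eqref{assG} hold and let $K\subseteq W$ be compact. There are $\rho,C>0$ with the following properties.
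\begin{enumerate}
\item[(i)] If $\xi\in K$ and $0\le k\le m-1$, then $F_G$ is analytic from the ball $\{\|v-\xi\|_{X^k}<\rho\}$ to $X^k$. On this ball $F_G$ and its differential have norm at most $C$.
\item[(ii)] If $v\in X^0$ takes values in $K$, then $\|F_G[v]\|_{X^0}\le C(1+\|\Pi v\|_{X^0})$.
\end{enumerate}
\end{lem}

\begin{pf}
By \eqref{assG} and compactness, $\|D^\eta_uG(\cdot,\xi)\|_X\le\eta!\,C_1^{|\eta|+1}$ for all $\xi\in K$ and all multi-indices $\eta$, and the Taylor series at $\xi$ represents $G$ on a ball whose radius does not depend on $\xi\in K$. Since the pointwise product is continuous in $C^{k,\alpha}(\bd)$, the series
\begin{equation}\label{taylor}
F_G[\xi+f]=\sum_\eta\frac{1}{\eta!}D_u^\eta G(\cdot,\xi)f^\eta
\end{equation}
converges normally for $f$ in a small ball of $X^k$, uniformly in $\xi$. This gives (i). Moreover, $G(t,\cdot)$ is bounded and Lipschitz continuous on $K$, uniformly in $t$. Hence
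\[
|G(t,v(t))-G(s,v(s))|\le C_2|t-s|^\alpha+C_2|\Pi v(t)-\Pi v(s)|\,,
\]
and (ii) follows.
\end{pf}

We can now carry out the reduction. Statement (iii) below shows that it captures every solution whose boundary values stay in a fixed compact subset of $W$.

\begin{thm}\label{thm:red}
Let \eqref{assG} hold. Let $\mathcal{O}$ be a bounded open set with $\cl\mathcal{O}\subseteq W$. There exist $\epsilon_2\in]0,\epsilon_1]$ and a bounded analytic map $\mathsf{w}$ from $]-\epsilon_2,\epsilon_2[\times\mathcal{O}$ to $X$ which solves \eqref{sys1}, and for which the \emph{reduced map}
\[
\Phi(\epsilon,\xi)\equiv\int_{\bd}F_G\bigl[\xi+\epsilon\,\mathsf{w}[\epsilon,\xi]\bigr]\,d\sigma
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ is analytic from $]-\epsilon_2,\epsilon_2[\times\mathcal{O}$ to $\R^n$, and $\Phi(0,\cdot)=g$.
\item[(ii)] If $\epsilon>0$ and $\Phi(\epsilon,\xi)=0$, then the pair $(\xi,\mathsf{w}[\epsilon,\xi])$ defines a solution $u_{\epsilon,\xi}$ of \eqref{bvp} with mean $\xi$.
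\item[(iii)] For every compact $K\subseteq W$ there is $\epsilon_K\in]0,\epsilon_2]$ such that the following holds. If $\epsilon\in]0,\epsilon_K[$, and if $u$ is a solution with boundary values in $K$ and mean $\xi\in\mathcal{O}$, then $\Phi(\epsilon,\xi)=0$ and $u=u_{\epsilon,\xi}$.
\end{enumerate}
\end{thm}

\begin{pf}
Let $\rho,C$ be given by Lemma \ref{lem:comp} for $\cl\mathcal{O}$, and let $L$ bound $\|\mathcal{N}_\epsilon\|_{\mathcal{L}(X,X)}$ and $\|\beta_\epsilon\|_X$. We choose $\epsilon_2$ with $\epsilon_2L(C+1)<\min\{\rho,1/2\}$. Let $|\epsilon|<\epsilon_2$ and $\xi\in\mathcal{O}$. On the convex set $\{w:|\epsilon|\,\|w\|_X<\rho\}$, the right-hand side of \eqref{sys1} has a differential in $w$ of norm at most $1/2$. Its values lie in the closed ball of radius $L(C+1)$, which is contained in that set. It therefore has exactly one fixed point $\mathsf{w}[\epsilon,\xi]$ in the set. The map $\mathsf{w}$ is analytic by the Implicit Function Theorem. Statement (i) follows, and (ii) follows from Proposition \ref{prop:sys}.

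For (iii), let $(\xi,w)$ correspond to $u$. Equation \eqref{sys1} and Lemma \ref{lem:comp} (ii) give
\[
\|w\|_{X^0}\le C'(1+\epsilon\|w\|_{X^0})\,,
\]
with $C'$ independent of $u$ and $\epsilon$. Hence $\|w\|_{X^0}\le2C'$ for small $\epsilon$. Suppose that we have a uniform bound for $\|w\|_{X^k}$, where $k\le m-2$. Then $\epsilon\|w\|_{X^k}<\rho$ for small $\epsilon$, so Lemma \ref{lem:comp} (i) bounds $F_G[\xi+\epsilon w]$ in $X^k$, and \eqref{sys1} bounds $w$ in $X^{k+1}$. By induction, $\epsilon\|w\|_X<\rho$ for all $\epsilon$ below some $\epsilon_K$ independent of $u$. Thus $w=\mathsf{w}[\epsilon,\xi]$, and \eqref{sys2} says that $\Phi(\epsilon,\xi)=0$.
\end{pf}

By the uniqueness of the fixed point, the germ of $\Phi$ at a point $(0,\tilde\xi)$ does not depend on $\mathcal{O}$.

\section{A representation theorem without nondegeneracy assumptions}\label{rep}

We give a name to the families that we look for. For $N=1$, their properties are those established in \cite[Theorem 6.1]{DM}.

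\begin{defn}\label{def:branch}
Let $\tilde\xi\in W$ and let $N\ge1$ be an integer. A \emph{branch of order $N$ at $\tilde\xi$} is a family $\{u(\epsilon,\cdot)\}_{\epsilon\in]0,\epsilon'[}$ of solutions of \eqref{bvp} with the following properties.
\begin{enumerate}
\item[(i)] For every $k\in\mathbb{N}$ and every bounded open $\tilde\Omega$ with $\cl\tilde\Omega\subseteq\R^n\setminus(p+q\mathbb{Z}^n)$, there is an analytic map $U$ from a neighbourhood of $0$ in $\R$ to $C^k(\cl\tilde\Omega,\R^n)$ such that, for small $\epsilon>0$,
\[
u(\epsilon,x)=U[\epsilon^{1/N}](x)\,,\qquad U[0](x)=Bq^{-1}(x-p)+\tilde\xi\qquad\forall x\in\cl\tilde\Omega\,.
\]
\item[(ii)] For every bounded open $\tilde\Omega_r\subseteq\R^n\setminus\cl\Omega^h$, there is an analytic map $U_r$ from a neighbourhood of $0$ in $\R$ to $C^{m,\alpha}(\cl\tilde\Omega_r,\R^n)$ such that, for small $\epsilon>0$,
\[
u(\epsilon,p+\epsilon t)=U_r[\epsilon^{1/N}](t)\,,\qquad U_r[0](t)=\tilde\xi\qquad\forall t\in\cl\tilde\Omega_r\,.
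\]
\end{enumerate}
Two branches which agree for small $\epsilon$ are identified.
\end{defn}

The following lemma identifies branches with arcs of zeros of the reduced map.

\begin{lem}\label{lem:arc}
Let \eqref{assG} hold. The branches of order $N$ at $\tilde\xi$ are the families $u_{\epsilon,\Xi(\epsilon^{1/N})}$, where $\Xi$ is analytic from a neighbourhood of $0$ to $\R^n$, $\Xi(0)=\tilde\xi$, and $\Phi(\tau^N,\Xi(\tau))=0$ for small $\tau$.
\end{lem}

\begin{pf}
By Definition \ref{def:branch} (ii), the boundary values of a branch tend uniformly to $\tilde\xi$, and their mean is analytic in $\epsilon^{1/N}$. So the branch has the stated form by Theorem \ref{thm:red} (iii).

Conversely, let $\Xi$ be given. We insert $\epsilon=\tau^N$, $\xi=\Xi(\tau)$, and $w=\mathsf{w}[\tau^N,\Xi(\tau)]$ in \eqref{thetac}. We obtain analytic maps $\Theta[\tau]\in X_0$ and $c[\tau]\in\R^n$, with $c[0]=\tilde\xi$. By \eqref{urep}, the equalities of Definition \ref{def:branch} hold with
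\begin{align*}
U[\tau](x)&\equiv\tau^{N(n-1)}\int_{\bd}\Gamma^q_{n,\omega}(x-p-\tau^Ns)\Theta[\tau](s)\,d\sigma_s+Bq^{-1}(x-p)+c[\tau]\,,\\
U_r[\tau](t)&\equiv\tau^Nv[\omega,\Theta[\tau]](t)+\tau^{N(n-1)}\int_{\bd}R^q_{n,\omega}(\tau^N(t-s))\Theta[\tau](s)\,d\sigma_s+\tau^NBq^{-1}t+c[\tau]\,.
\end{align*}
No logarithm appears for $n=2$, because $\Theta[\tau]$ has mean zero. For small $\tau$ the two kernels displayed here are analytic in all their variables near the relevant compact sets. Their expansions in powers of $\tau$ therefore converge normally in every $C^k$ norm. Together with Proposition \ref{prop:lin} (ii), this shows that $U$ and $U_r$ are analytic.
\end{pf}

We are now ready for our main theorem.

\begin{thm}\label{thm:main}
Let \eqref{assG} hold. For $\tilde\xi\in W$ the following statements are equivalent, and they imply that $g(\tilde\xi)=0$.
\begin{enumerate}
\item[(a)] There are positive $\varepsilon_j\to0$ and solutions $u_j$ of \eqref{bvp} with $\epsilon=\varepsilon_j$, whose boundary values lie in a fixed compact subset of $W$ and whose means tend to $\tilde\xi$.
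\item[(b)] The point $(0,\tilde\xi)$ is in the closure of $\{(\epsilon,\xi):\epsilon>0,\ \Phi(\epsilon,\xi)=0\}$.
\item[(c)] Problem \eqref{bvp} has a branch of some order $N$ at $\tilde\xi$.
\end{enumerate}
Moreover, let $\mathcal{O}'$ be a bounded open set with $\cl\mathcal{O}'\subseteq W$. If $g\ne0$ on $\partial\mathcal{O}'$ and $\deg(g,\mathcal{O}',0)\neq0$, then these statements hold for some $\tilde\xi\in\mathcal{O}'$. In particular, they hold at every isolated zero of nonzero index.
\end{thm}

\begin{pf}
Theorem \ref{thm:red} (iii) shows that (a) implies (b), and clearly (b) implies $g(\tilde\xi)=0$. Assume (b). By (A1) there is an analytic curve $(e(\tau),\Xi(\tau))$ of zeros of $\Phi$ which starts at $(0,\tilde\xi)$ and has $e(\tau)>0$ for $\tau>0$. We write $e(\tau)=\tau^N\hat e(\tau)$ with $\hat e(0)>0$, and we take $\tau\hat e(\tau)^{1/N}$ as a new parameter. Then $e(\tau)=\tau^N$, and Lemma \ref{lem:arc} gives (c). Statement (c) implies (a) by Definition \ref{def:branch} (ii).

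For the last part we choose $\mathcal{O}\supseteq\cl\mathcal{O}'$. For small $\epsilon$ we have $\deg(\Phi(\epsilon,\cdot),\mathcal{O}',0)=\deg(g,\mathcal{O}',0)\neq0$, so $\Phi(\epsilon,\cdot)$ has a zero in $\mathcal{O}'$. A limit point of these zeros as $\epsilon\to0^+$ satisfies (b). It lies in $\mathcal{O}'$ because $g\ne0$ on $\partial\mathcal{O}'$.
\end{pf}

\section{Uniqueness of the branches at a zero of finite multiplicity}\label{uniq}

When the multiplicity is finite, finitely many branches account for all nearby solutions.

\begin{thm}\label{thm:uniq}
Let \eqref{assG} hold. Let $\tilde\xi$ be a zero of $g$ of finite multiplicity $\mu$. There exist $\delta>0$, an integer $J$ with $0\le J\le\mu$, and branches $u_1,\dots,u_J$ at $\tilde\xi$, each of order at most $\mu$, with the following property. If $K\subseteq W$ is compact and $\epsilon>0$ is small enough in terms of $K$, then every solution of \eqref{bvp} with boundary values in $K$ and mean in $\mathbb{B}_n(\tilde\xi,\delta)$ is one of $u_1(\epsilon,\cdot),\dots,u_J(\epsilon,\cdot)$.
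\end{thm}

\begin{pf}
We extend $\Phi$ holomorphically near $(0,\tilde\xi)$, and we choose a small $\delta$ such that $\tilde\xi$ is the only zero of $g$ in the closed complex ball of radius $\delta$ around it. By (A3), for small complex $\epsilon$ the map $\Phi(\epsilon,\cdot)$ has $\mu$ zeros in this ball, counted with multiplicity, and they tend to $\tilde\xi$ as $\epsilon\to0$. So the zero set of $\Phi$ is a germ of curve with no component in $\{\epsilon=0\}$. By (A4) its components have injective parametrizations $(\tau^{N_l},\Xi_l(\tau))$, and counting points in a fibre gives $\sum_lN_l\le\mu$.

For small $\epsilon>0$ the zeros are thus the values at $\tau=\epsilon^{1/N_l}$ of the functions $\tau\mapsto\Xi_l(\zeta\tau)$, where $\zeta^{N_l}=1$. There are at most $\mu$ such functions. The imaginary part of each is analytic in the real variable $\tau$, so it either vanishes identically or has no small positive zero. The functions of the first kind define branches by Lemma \ref{lem:arc}, and they give all the real zeros. Theorem \ref{thm:red} (iii) completes the proof.
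\end{pf}

Condition \eqref{nondeg} is the case $\mu=1$, in which the index is $\pm1$. Theorems \ref{thm:main} and \ref{thm:uniq} then give exactly one branch, of order $1$, and we recover \cite[Theorems 6.1 and 7.1]{DM}. The uniqueness theorem of \cite{DM} requires convergence of the boundary values in $C^{m-1,\alpha}$. Here a uniform bound and a condition on the mean are enough.

\section{Realization of reduced maps and a sharp criterion for existence}\label{real}

To prove necessity results we must know which reduced maps occur. The next theorem shows that there is no restriction at any finite order in $\epsilon$, whatever the data fixed in Section \ref{introd} may be.

\begin{thm}\label{thm:real}
Let $\Psi$ be analytic from a neighbourhood of $(0,\tilde\xi)$ in $\R\times\R^n$ to $\R^n$, and let $k\ge1$. There are an open neighbourhood $W$ of $\tilde\xi$ and a function $G$ satisfying \eqref{assG}, with resultant $\Psi(0,\cdot)$, such that $\Phi=\Psi+O(|\epsilon|^{k+1})$ uniformly near $(0,\tilde\xi)$.
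\end{thm}

\begin{pf}
We first check that $\mathcal{N}_0\neq0$. On $X_0$ we have $\mathcal{V}_0=v[\omega,\cdot]$, also when $n=2$. Suppose that $\theta\in X_0$ and that $v=v[\omega,\theta]$ is constant on $\bd$. At infinity $v=O(|x|^{1-n})$ and $Dv=O(|x|^{-n})$, and $\theta$ is the jump of the traction of $v$ across $\bd$. The Divergence Theorem gives
\[
\int_{\R^n\setminus\bd}\mathrm{tr}\bigl(T(\omega,Dv)(Dv)^t\bigr)\,dx=-\int_{\bd}\theta\cdot v\,d\sigma=0\,.
\]
Since $\omega>1-(2/n)$, the symmetric part of $Dv$ vanishes. So both tractions vanish, and $\theta=0$. Hence $\mathcal{N}_0$ is injective on $X_0$.

We can therefore choose $G_0\in X_0$ such that $w^\circ\equiv\mathcal{N}_0G_0+\beta_0\neq0$. As $w^\circ$ has mean zero, one of its components is not constant. To fix the notation, let it be $w^\circ_1$. The set $\bd$ is connected, because $\Omega^h$ and its exterior are. Thus the range of $w^\circ_1$ is a nontrivial interval, and the powers $(w^\circ_1)^j$, $0\le j\le k$, are linearly independent. In their span we find scalar functions $\phi_1,\dots,\phi_k$ with
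\[
\int_{\bd}\phi_i\,(w_1^\circ)^j\,d\sigma=j!\,\delta_{i,j}\qquad(1\le i\le k,\ 0\le j\le k)\,.
\]
Write $\Psi=\sum_j\epsilon^j\Psi_j(\xi)$, and let $|\bd|$ be the measure of $\bd$. We look for $G$ in the form
\begin{equation}\label{ansatz}
G(t,\xi)=G_0(t)+\frac{\Psi_0(\xi)}{|\bd|}+\sum_{i=1}^k\phi_i(t)h_i(\xi)\,,
\end{equation}
where $h=(h_1,\dots,h_k)$ consists of analytic germs at $\tilde\xi$ with values in $\R^n$. Every such $G$ satisfies \eqref{assG} near $\tilde\xi$ and has resultant $\Psi_0$.

We expand $\mathsf{w}=\sum\epsilon^j\mathsf{w}_j(\xi)$, $F_G[\xi+\epsilon\mathsf{w}]=\sum\epsilon^jf_j(\xi)$, and $\Phi=\sum\epsilon^j\Phi_j(\xi)$. Since $\mathcal{N}_0$ annihilates constants,
\[
\mathsf{w}_0=w^\circ+\sum_i\mathcal{N}_0[\phi_ih_i(\xi)]\,.
\]
By \eqref{taylor}, $f_j$ is the sum of $\sum_{|\eta|=j}D_u^\eta G(\cdot,\xi)\mathsf{w}_0^\eta/\eta!$ and of terms involving only $\mathsf{w}_0,\dots,\mathsf{w}_{j-1}$ and derivatives of $G$ of order less than $j$. By \eqref{sys1}, $\mathsf{w}_j$ is a fixed affine function of $f_0,\dots,f_j$. By induction, $f_j$ and $\mathsf{w}_j$ are polynomials in the derivatives $D^\eta h(\xi)$ with $|\eta|\le j$, whose coefficients are analytic in $\xi$ and independent of $h$. It follows that, for $j\geq1$,
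\[
\Phi_j=\sum_{i=1}^k\sum_{|\eta|=j}\Bigl(\frac1{\eta!}\int_{\bd}\phi_i\mathsf{w}_0^\eta\,d\sigma\Bigr)D^\eta h_i+(\text{terms in $\xi$ and $D^\eta h$ with }|\eta|<j)\,.
\]
We differentiate this $s-j$ times with respect to $\xi_1$, where $1\le j\le s\le k$, and obtain
\begin{equation}\label{ck}
\partial_1^{s-j}(\Phi_j-\Psi_j)=\sum_{i=1}^kC_{ji}(h)\,\partial_1^sh_i+S_{j,s}\,.
\end{equation}
Here $C(h)$ is a polynomial matrix function of $h(\xi)$, and $C(0)=I_k$ by the choice of the $\phi_i$. The term $S_{j,s}$ is analytic in $\xi$ and polynomial in the $D^\eta h$ with $|\eta|\le s$ and $\eta_1<s$.

We now prescribe Cauchy data on the hyperplane $H=\{\xi_1=\tilde\xi_1\}$. We set $h=0$ on $H$. For $s=1,\dots,k-1$ in turn, we set $\partial_1^sh_j=-S_{j,s}$ on $H$ if $j\le s$, and $\partial_1^sh_j=0$ if $j>s$. This is possible because $S_{j,s}$ is determined on $H$ by the data already chosen. Since $C(0)=I_k$, the Cauchy--Kovalevskaya Theorem gives an analytic $h$ with these data for which the right-hand sides of \eqref{ck} with $s=k$ vanish near $\tilde\xi$. Then $\partial_1^{k-j}(\Phi_j-\Psi_j)=0$ near $\tilde\xi$. By \eqref{ck} and the choice of the data, $\partial_1^l(\Phi_j-\Psi_j)=0$ on $H$ for $l<k-j$. Hence $\Phi_j=\Psi_j$ for all $j\le k$.
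\end{pf}

The following notion depends on $g$ alone.

\begin{defn}
Let $g$ be an analytic germ from $(\R^n,\tilde\xi)$ to $(\R^n,0)$. A \emph{deformation} of $g$ is an analytic germ $\Psi(\epsilon,\xi)$ at $(0,\tilde\xi)$ with $\Psi(0,\cdot)=g$. It \emph{removes} the zero if, in some neighbourhood of $(0,\tilde\xi)$, it has no zeros with $\epsilon>0$. The zero $\tilde\xi$ is \emph{persistent} if no deformation removes it.
\end{defn}

An isolated zero of nonzero index is persistent, by the homotopy invariance of the degree. We can now answer question (jj).

\begin{thm}\label{thm:crit}
Let $g$ be an analytic germ from $(\R^n,\tilde\xi)$ to $(\R^n,0)$. Let $\mathcal{G}$ be the set of functions $G$ which satisfy \eqref{assG} on some neighbourhood of $\tilde\xi$ and have resultant $g$ near $\tilde\xi$.
\begin{enumerate}
\item[(i)] Problem \eqref{bvp} has a branch at $\tilde\xi$ for every $G\in\mathcal{G}$ if and only if $\tilde\xi$ is persistent.
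\item[(ii)] It has a branch of order $1$ at $\tilde\xi$ for every $G\in\mathcal{G}$ if and only if $\det Dg(\tilde\xi)\ne0$.
\item[(iii)] Let $\mu\ge1$, $\tilde\xi=0$, and $g(\xi)=(\xi_1^\mu,\xi_2,\dots,\xi_n)$. For some $G\in\mathcal{G}$ there is a branch at $0$, but none of order less than $\mu$. For some $G\in\mathcal{G}$ there are $\mu$ distinct branches at $0$. Thus both bounds in Theorem \ref{thm:uniq} are optimal.
\end{enumerate}
\end{thm}

\begin{pf}
(i) The reduced map is a deformation of $g$, so persistence implies statement (b) of Theorem \ref{thm:main}. Conversely, let $\Psi$ remove the zero. By (A2), we have $|\Psi|\ge c\,\epsilon^k$ on a set $[0,\delta]\times\cl\mathbb{B}_n(\tilde\xi,\delta)$. Let $G$ be given by Theorem \ref{thm:real} for this $k$. Then $|\Phi|\ge c\,\epsilon^k/2$ for $\epsilon\geq0$ and $(\epsilon,\xi)$ near $(0,\tilde\xi)$, so there is no branch at $\tilde\xi$.

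(ii) Sufficiency was noted at the end of Section \ref{uniq}. If $Dg(\tilde\xi)$ is singular, we choose a vector $a$ outside its range and $G\in\mathcal{G}$ with $\Phi=g+\epsilon a+O(\epsilon^2)$. By Lemma \ref{lem:arc}, a branch of order $1$ would give $Dg(\tilde\xi)\Xi'(0)+a=0$, which is impossible.

(iii) First take $G$ with $\Phi=(\xi_1^\mu-\epsilon,\xi_2,\dots,\xi_n)+O(\epsilon^2)$. The Implicit Function Theorem solves $\Phi=0$ for $(\epsilon,\xi_2,\dots,\xi_n)$ in terms of $\xi_1$, and it gives $\epsilon=\xi_1^\mu(1+o(1))$. So a branch exists, and by Lemma \ref{lem:arc} the order of every branch is a multiple of $\mu$. Next take $G$ with
\[
\Phi=\Bigl(\prod_{j=1}^\mu(\xi_1-j\epsilon),\xi_2,\dots,\xi_n\Bigr)+O(|\epsilon|^{\mu+1})\,.
\]
We substitute $\xi=\epsilon\zeta$, and we divide the first equation by $\epsilon^\mu$ and the others by $\epsilon$. The Implicit Function Theorem applies at $(\epsilon,\zeta)=(0,je_1)$ for $j=1,\dots,\mu$, and yields $\mu$ distinct branches.
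\end{pf}

In the study of persistence the nondegenerate variables can be discarded. Suppose that $Dg(\tilde\xi)$ has rank at least $n-d$. After an analytic change of variables and a permutation of the components, we have $\tilde\xi=0$ and $g=(g'(\xi',\xi''),\xi'')$, with $\xi'\in\R^d$ and $\xi''\in\R^{n-d}$. We set $g^\flat(\xi')\equiv g'(\xi',0)$.

\begin{lem}\label{lem:stab}
The origin is persistent for $g$ if and only if it is persistent for $g^\flat$. It is an isolated zero of $g$ if and only if it is one of $g^\flat$, and then the two indices agree up to sign.
\end{lem}

\begin{pf}
For a deformation of $g$, we solve the last $n-d$ equations for $\xi''$ and substitute in the first $d$. This gives a deformation of $g^\flat$ whose zeros correspond to those of the given one. Conversely, a deformation $\Psi^\flat$ of $g^\flat$ arises in this way from $(g'-g^\flat+\Psi^\flat,\xi'')$. The last statement follows from the homotopy $(g'(\xi',s\xi''),\xi'')$, $s\in[0,1]$.
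\end{pf}

\section{Persistent zeros in dimension two}\label{plane}

In this section $\tilde\xi=0$, the variables are $(x,y)\in\R^2$, and the target $\R^2$ is identified with $\C$. If $g$ vanishes identically, its zero is clearly not persistent. Otherwise we write
\[
g=c\,h\,,
\]
where $c$ is a greatest common divisor of the two components of $g$ in the factorial ring $\R\{x,y\}$ of convergent power series. The components of $h$ are coprime, so $h$ has no zero near the origin except possibly the origin itself. We let $\ind\,h$ be its winding number along a small circle. We let $r$ be the number of irreducible factors of $c$, counted with multiplicity, which have real zeros other than the origin arbitrarily close to it.

Each of these $r$ factors defines an irreducible curve with a real Puiseux parametrization $\gamma(\tau)$. Every sufficiently high power of $\tau$ equals $b\circ\gamma$ for some $b\in\R\{x,y\}$, because the local ring of a curve has finite codimension in its normalization. On a small circle the factor has exactly two zeros. Both are simple, and they correspond to opposite signs of $\tau$ (cf.~Milnor \cite[\S\S3, 10]{Mi}).

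Our criterion rests on an algebraic lemma. Let $\mathcal{R}\equiv\R\{x\}$, with field of fractions $\mathbb{K}$. Let $E$ be a finite dimensional $\mathbb{K}$-vector space with a nondegenerate symmetric bilinear form $(\cdot,\cdot)$. We denote by $\sigma_+$ and $\sigma_-$ the signatures of a Gram matrix of the form for small $x>0$ and for small $x<0$. They do not depend on the basis. A \emph{lattice} $L$ is the $\mathcal{R}$-span of a basis of $E$. It is \emph{integral} if it is contained in its dual $L^\#\equiv\{e\in E:(e,L)\subseteq\mathcal{R}\}$.

\begin{lem}\label{lem:latt}
Let $Y$ be a self-adjoint operator on $E$ whose characteristic polynomial is a Weierstrass polynomial in $\mathcal{R}[y]$. Assume that some integral lattice is $Y$-invariant and that $\sigma_+=\sigma_-$. Then some $Y$-invariant lattice satisfies $L=L^\#$.
\end{lem}

\begin{pf}
The integral lattices which contain a given one lie in its dual. So there is a maximal $Y$-invariant integral lattice $L$. Its dual is $Y$-invariant as well. Let $\mathfrak{m}$ be the ideal $(x,Y)$ of $\mathcal{R}[Y]$. By the Cayley--Hamilton Theorem, a power of $Y$ lies in $x\mathcal{R}[Y]$. Hence there is a least $j\geq0$ with $\mathfrak{m}^jL^\#\subseteq L$. If $j\ge2$, then
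\[
(\mathfrak{m}^{j-1}L^\#,\mathfrak{m}^{j-1}L^\#)\subseteq(\mathfrak{m}^{2j-2}L^\#,L^\#)\subseteq\mathcal{R}\,,
\]
and $L+\mathfrak{m}^{j-1}L^\#$ contradicts the maximality of $L$. Thus $\mathfrak{m}L^\#\subseteq L$.

The ring $\mathcal{R}$ is a discrete valuation ring in which $2$ is invertible and positive units are squares. So $L$ has an orthogonal basis $\{f_l\}$ for which each $(f_l,f_l)$ is a power of $x$ up to sign. Since $xL^\#\subseteq L$, these values lie in $\{\pm1,\pm x\}$. Since $\sigma_+=\sigma_-$, the values $x$ and $-x$ occur equally often. If $(f_1,f_1)=x=-(f_2,f_2)$, then $(f_1+f_2)/x$ is an isotropic vector of $L^\#\setminus L$, and $Y$ maps it into $L$. Adding it to $L$ again contradicts maximality. So all the values are $\pm1$, and $L=L^\#$.
\end{pf}

\begin{thm}\label{thm:plane}
Let $g=ch$ be a nonzero analytic germ from $(\R^2,0)$ to $(\R^2,0)$, with $c$, $h$, and $r$ as above. The origin is persistent if and only if
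\[
|\ind\,h|>r\,.
\]
In particular, an isolated zero is persistent if and only if its index is not $0$.
\end{thm}

\begin{pf}
Let $\kappa\equiv|\ind\,h|$. Assume first that $\kappa>r$, and let $\Psi$ be a deformation. On any small circle $c$ has $2r$ zeros, counted with multiplicity, and $\mathrm{Re}(\Psi(\epsilon,\cdot)/h)$ tends to $c$ with all its derivatives as $\epsilon\to0$. By Rolle's Theorem, this real part has at most $2r$ zeros on the circle for small $\epsilon$. If $\Psi(\epsilon,\cdot)$ had no zero in the closed disc, then $\Psi(\epsilon,\cdot)/h$ would have winding number $\pm\kappa$, and its real part would have at least $2\kappa$ zeros. So the origin is persistent.

Assume now that $\kappa\le r$. We write $c=c'a_1\cdots a_\kappa$, where the $a_j$ are among the $r$ factors above. The deformation $c'+i\epsilon$ of $c'$ has no zeros for $\epsilon>0$, and deformations can be multiplied. It therefore suffices to treat $a_1\cdots a_\kappa h$, and we may discard factors which do not vanish at the origin. If $h(0)\ne0$, then $\kappa=0$ and we are done. Otherwise, by a rotation and by the Weierstrass Preparation Theorem, we can assume that $h=a_0+ib_0$, that $a_0,\dots,a_\kappa\in\mathcal{R}[y]$ are Weierstrass polynomials, and that $b_0\in\mathcal{R}[y]$ has lower degree than $a_0$.

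For $j\ge1$ we choose $b_j$ which equals an odd power of the Puiseux parameter on the curve $a_j=0$. By the Weierstrass Division Theorem we can take $b_j\in\mathcal{R}[y]$, of lower degree than $a_j$. On a small circle $b_j$ has opposite signs at the two zeros of $a_j$, so $\ind(a_j+ib_j)=\pm1$. We choose the signs of $b_1,\dots,b_\kappa$ so that
\begin{equation}\label{sumind}
\sum_{j=0}^\kappa\ind(a_j+ib_j)=0\,.
\end{equation}
For every $j\geq0$, the polynomials $a_j$ and $b_j$ are coprime in $\R\{x,y\}$. They are also coprime in $\mathbb{K}[y]$, since a monic common factor would be a Weierstrass polynomial which divides both in $\mathcal{R}[y]$.

On $E_j\equiv\mathbb{K}[y]/(a_j)$ we define $(\phi,\psi)$ as the coefficient of $y^{-1}$ in the expansion of $b_j\phi\psi/a_j$ at $y=\infty$. This form is symmetric and nondegenerate. Multiplication by $y$ is self-adjoint, has characteristic polynomial $a_j$, and preserves the integral lattice $\mathcal{R}[y]/(a_j)$. The Gram matrix in the basis $1,y,y^2,\dots$ is the Hankel matrix of $b_j/a_j$. By the Hermite--Hurwitz Theorem \cite[Ch.~XV, \S11]{Ga}, its signature at a small real $x\neq0$ is the Cauchy index of $b_j(x,\cdot)/a_j(x,\cdot)$ on $\R$. This is $-1/\pi$ times the variation of the argument of $a_j+ib_j$ along the vertical line through $x$. For small $\delta$, the origin is the only zero of $a_j+ib_j$ in the strip $|x|\le\delta$. Computing the winding number along tall rectangles in this strip, we find that
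\[
\sigma_+(E_j)-\sigma_-(E_j)=-2\,\ind(a_j+ib_j)\,.
\]

By \eqref{sumind}, Lemma \ref{lem:latt} applies to the orthogonal sum $E=E_0\oplus\dots\oplus E_\kappa$, with $Y$ the multiplication by $y$. Its proof shows that we can take $L$ to contain the sum of the lattices $\mathcal{R}[y]/(a_j)$. We fix a basis of $L$. Let $J(x)$ be the Gram matrix, $Y(x)$ the matrix of $Y$, and $e(x)$ the coordinate vector of $1\in E_0$. All three are analytic at $0$, $\det J(0)\ne0$, and $M\equiv J(yI-Y)$ is symmetric. With $d\equiv Je$ we have
\[
\det M=(\det J)\,a_0\cdots a_\kappa\,,\qquad d^tM^{-1}d=\sum_{l\ge0}y^{-l-1}(Y^le,e)=\frac{b_0}{a_0}\,.
\]
Therefore
\[
\det(M+i\,dd^t)=(\det M)(1+i\,d^tM^{-1}d)=(\det J)\,a_1\cdots a_\kappa h\,,
\]
and so
\[
\Psi(\epsilon,x,y)\equiv\frac{\det\bigl(M+i(dd^t+\epsilon I)\bigr)}{\det J}
\]
is a deformation of $a_1\cdots a_\kappa h$. For real $x,y$ and $\epsilon>0$, the matrix $M$ is real symmetric and $S=dd^t+\epsilon I$ is positive definite. If $(M+iS)\zeta=0$, then $0=\mathrm{Im}\,\bar\zeta^t(M+iS)\zeta=\bar\zeta^tS\zeta$, so $\zeta=0$. Hence $\Psi$ removes the zero.

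Finally, if the zero of $g$ is isolated, then $r=0$ and $c$ has constant sign in a punctured disc. In this case $\ind(g,0)=\ind\,h$.
\end{pf}

For example, $y(x+iy)^2$ and $y(x+iy)$ both vanish on the line $y=0$. The origin is persistent for the first map and not for the second. By Lemma \ref{lem:stab}, Theorem \ref{thm:plane} makes the criterion of Theorem \ref{thm:crit} (i) explicit in every dimension, provided that $Dg(\tilde\xi)$ has rank at least $n-2$.

\section{A persistent zero of index $0$ in dimension three}\label{three}

We now show that the last statement of Theorem \ref{thm:plane} fails in $\R^3$, with variables $(x,y,z)$. In our example, a deformation without zeros would force the curve $\Psi_1=\Psi_2=0$ to meet every real horizontal plane in real points only. We shall exclude this by means of a torsion point on an elliptic curve.

Let $\mathcal{E}$ be a smooth real plane cubic, with a real flex as the origin of its group law. Its real points contain a subgroup isomorphic to the circle, hence a point $P_0$ of order $11$. This point is not a flex, so its tangent line cuts a divisor $2P_0+P_1$ with $P_1\ne P_0$. We choose real coordinates in which $P_0=(0:0:1)$, the tangent line is $x=0$, and $(1:0:0)\notin\mathcal{E}$. After rescaling, $\mathcal{E}$ is defined by a cubic form
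\[
f=xz^2-b_2(x,y)z-c_3(x,y)\,,\qquad b_2(0,y)=y^2\,,\qquad\deg_xf=3\,.
\]
The divisor $33P_0$ is linearly equivalent to $11$ times a line section. Since smooth plane curves are projectively normal, it is cut out by a form $\varphi$ of degree $11$. By reducing modulo $f$ we can assume that $\deg_x\varphi\le2$. Then $\varphi$ is unique up to a factor, so we can take it real. The common complex zeros of $f$ and $\varphi$ form the $z$-axis. Near $P_0$ the cone $f=0$ is a graph $x=z\chi(y/z)$, with $\chi$ analytic and $\chi(0)=0$. We normalize $\varphi$ so that, on this graph,
\begin{equation}\label{phinorm}
\varphi=y^{33}z^{-22}\bigl(1+O(y/z)\bigr)\,.
\end{equation}
We define a real polynomial map $g=(g_1,g_2,g_3)$ by
\begin{equation}\label{ex}
g_1\equiv f\,,\qquad g_2+ig_3\equiv\varphi+\frac{(y+iz^{22})^{33}-y^{33}}{z^{22}}\,.
\end{equation}
The difference $g_2-\varphi$ does not involve $x$, is divisible by $z$, and contains only terms of degree greater than $11$.

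The key step is the following rigidity property of the pair $(f,\varphi)$.

\begin{lem}\label{lem:rigid}
Let $\tilde f$ and $\tilde\varphi$ be polynomials whose homogeneous parts of highest degree are $f$ and $\varphi$. Assume that, for every real $z$, all solutions $(x,y)\in\C^2$ of $\tilde f=\tilde\varphi=0$ are real. Then there is $\zeta\in\C^3$ such that $\tilde f(\cdot+\zeta)=f$ and $\tilde\varphi(\cdot+\zeta)-\varphi$ is divisible by $f$.
\end{lem}

\begin{pf}
\emph{Step 1. The curve $\tilde f=\tilde\varphi=0$ is a union of lines parallel to the $z$-axis.} The binary forms $f(x,y,0)$ and $\varphi(x,y,0)$ are coprime. By B\'ezout's Theorem, for every $z\in\C$ there are $33$ solutions $(x_l,y_l)$, counted with multiplicity. The only point at infinity of the curve is $P_0$, so $|x_l|+|y_l|=o(|z|)$ as $z\to\infty$. By (A3) and Liouville's Theorem, the power sums of the $x_l$ and of the $y_l$ are polynomials in $z$, and $\sum_l(x_l^2+y_l^2)$ has degree at most $1$. This last polynomial is nonnegative on $\R$, hence constant. So all the power sums are bounded on $\R$, hence constant. Therefore $x$ and $y$ take finitely many values on the curve, which proves the claim.

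\emph{Step 2. The polynomial $\tilde f$ is a translate of $f$.} After a translation in $x$ we have
\[
\tilde f=xz^2-b(x,y)z-c(x,y)\,,
\]
where $b$ and $c$ have leading forms $b_2$ and $c_3$. The lines of Step 1 must lie in the plane $x=0$. Let $\mathcal{E}_x$ be the projective closure of the plane curve $\tilde f(x,\cdot,\cdot)=0$. It is smooth for all but finitely many $x\in\C$, because $x^{-3}\tilde f(x,xy,xz)\to f(1,y,z)$ as $x\to\infty$. We call $x$ generic if $\mathcal{E}_x$ is smooth and $x\ne0$.

For generic $x$, the line at infinity cuts $2P_0+P_1$ on $\mathcal{E}_x$. The curve $\tilde\varphi(x,\cdot,\cdot)=0$ has degree $11$, and it contains neither $P_1$ nor any affine point of $\mathcal{E}_x$. Hence $33P_0$ is linearly equivalent to $11(2P_0+P_1)$, and the class of $P_0-P_1$ has order exactly $11$. Elliptic curves with a point of order $11$ are classified by the modular curve $X_1(11)$, which has genus $1$ (cf.~\cite{DS}). Every rational map from a line to this curve is constant. So the triples $(\mathcal{E}_x,P_0,P_1)$ with generic $x$ are all isomorphic.

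In the variable $v=2xz-b$, the affine part of $\mathcal{E}_x$ has the equation
\[
v^2=\Delta(x,y)\equiv b^2+4xc=\eta^4+A_2(x)\eta^2+A_3(x)\eta+A_4(x)\,.
\]
Here $\eta=y-l(x)$, where $l$ is a polynomial of degree at most $1$, and $A_j$ is a polynomial of degree at most $j$. The function $y$ has polar divisor $P_0+P_1$, so the triple determines it up to an affine transformation. Its branch values are the roots of $\Delta(x,\cdot)$. It follows that, for generic $x$,
\[
A_j(x)=a_j\,s(x)^j\qquad(j=2,3,4)\,,
\]
where $s(x)\in\C\setminus\{0\}$ and $\eta^4+a_2\eta^2+a_3\eta+a_4$ is a fixed polynomial with simple roots.

If $a_3=0$, then $v-\eta^2-A_2/2$ has no affine zero on $\mathcal{E}_x$, and its divisor is $\pm2(P_0-P_1)$. If $a_2=a_4=0$, then $\eta v-\eta^3-A_3/2$ has no affine zero, and its divisor is $\pm3(P_0-P_1)$. Both cases are excluded, since the order is $11$. Thus $s^3$ and at least one of $s^2$, $s^4$ are polynomials. So $s$ is rational, and since $s^3=A_3/a_3$, it is a polynomial of degree at most $1$. The identities $A_j=a_js^j$ now hold for all $x$. As $\Delta(0,\cdot)=b(0,\cdot)^2$ has a multiple root, we have $s(0)=0$.

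After a translation in $y$ we have $l(0)=0$, and then $\Delta$ is homogeneous. From $b(0,y)^2=y^4$ we get $b=b_2+\gamma x$ for a constant $\gamma$. A translation in $z$ by $\gamma/2$ removes the term $\gamma x$ and leaves $\Delta$ unchanged. Now $b$ and $c=(\Delta-b^2)/(4x)$ are homogeneous, that is, $\tilde f=f$.

\emph{Step 3. Conclusion.} We may now assume that $\tilde f=f$. The only line in the cone $f=0$ which is parallel to the $z$-axis is the axis itself. Let $a$ be a point of the cone outside the axis. By Step 1, the polynomial $\tau\mapsto\tilde\varphi(\tau a)$ has no nonzero root, so it equals its leading term $\varphi(a)\tau^{11}$. Thus $\tilde\varphi-\varphi$ vanishes on the cone. Since $f$ is irreducible, it divides $\tilde\varphi-\varphi$.
\end{pf}

\begin{thm}\label{thm:three}
The origin is an isolated zero of index $0$ of the map $g$ in \eqref{ex}, and it is persistent.
\end{thm}

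\begin{pf}
\emph{Step 1. The index.} Let $\mathcal{B}$ be any ball of $\C^2$ centred at $0$, and let $\mathcal{D}\equiv\mathcal{B}\cap\R^2$. For $z=0$ the map $(g_1,g_2)(\cdot,\cdot,z)$ vanishes only at the origin, with multiplicity $33$. By (A3), if $\delta$ is small and $|z|\le\delta$, it has no zero on $\partial\mathcal{B}$ and has $33$ zeros in $\mathcal{B}$.

On the graph $x=z\chi(y/z)$ we set $y=z^{22}t$. By \eqref{phinorm} and \eqref{ex},
\[
g_2+ig_3=z^{704}\bigl((t+i)^{33}+O(z)\bigr)
\]
for bounded $t$, with a remainder which is analytic in $(t,z)$. As $t$ runs through $\R$, the argument of $(t+i)^{33}$ has negative derivative and goes from $33\pi$ to $0$. Hence, for small real $z\neq0$, the function $g_2$ has $33$ simple real zeros in $t$, and $g_3\,\partial_tg_2>0$ at each of them. These give all the zeros of $(g_1,g_2)$ in $\mathcal{B}$. In particular, the origin is an isolated zero of $g$. At these $33$ points $\partial_xf=z^2(1+o(1))>0$ and $dy/dt=z^{22}>0$, so
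\begin{equation}\label{signs}
g_3\,\det\frac{\partial(g_1,g_2)}{\partial(x,y)}>0\,.
\end{equation}

Let $\psi$ be a continuous map from $\cl\mathcal{D}$ to $\R^3\setminus\{0\}$ such that $(\psi_1,\psi_2)\neq0$ on $\partial\mathcal{D}$. We set
\[
d^\pm(\psi)\equiv\deg\bigl((\psi_1,\psi_2),\mathcal{D}\cap\{\pm\psi_3>0\},0\bigr)\,.
\]
These integers are invariant under homotopies through such maps, and $d^++d^-$ is the winding number of $(\psi_1,\psi_2)$ on $\partial\mathcal{D}$. For the two maps $g(\cdot,\cdot,\pm\delta)$ the sum $d^++d^-$ is the same, and $d^+-d^-=33$ by \eqref{signs}. So they have the same $d^+$. We compute the degree of $g/|g|$ on the boundary of $\mathcal{D}\times]-\delta,\delta[$ from the preimages of $(0,0,1)$, and we find
\[
\ind(g,0)=d^+(g(\cdot,\cdot,\delta))-d^+(g(\cdot,\cdot,-\delta))=0\,.
\]

\emph{Step 2. Normalization of a deformation.} Suppose that a deformation $\Psi$ removes the zero. The component $\Psi_1$ is regular of order $3$ in $x$. By the Weierstrass Division Theorem we can replace $\Psi_2$ by its remainder modulo $\Psi_1$, so that $\deg_x\Psi_2\le2$. This does not change the zeros of $\Psi$. It does not change $\Psi(0,\cdot)$ either, because $\deg_xg_2\le2$. We take $\mathcal{B}$, and then $\delta$, so small that $\Psi$ is holomorphic near $\{0\}\times\cl\mathcal{B}\times\{z\in\C:|z|\le\delta\}$ and has no zero in $Z\equiv\cl\mathcal{D}\times[-\delta,\delta]$ for small $\epsilon>0$. Let $\psi^j\equiv\Psi(\varepsilon_j,\cdot)$, where $\varepsilon_j\to0^+$.

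Since $\mathcal{E}$ is smooth, the three partial derivatives of $f$ are linearly independent. So there is a linear map $\lambda$ from real quadratic forms to $\R^3$ such that $\lambda(\zeta\cdot\nabla f)=\zeta$ for all $\zeta$. We extend it $\C$-linearly. The quadratic term of the Taylor expansion of $f$ at $\zeta$ is $\zeta\cdot\nabla f$. By the Implicit Function Theorem, there are real points $\zeta_j\to0$ at which the quadratic Taylor term of $\psi^j_1$ lies in $\ker\lambda$. By adding to $\psi^j_1$ sufficiently small real constants, which tend to $0$, we can also assume that $\psi^j_1(\zeta_j)\ne0$, while $\psi^j$ still has no zero in $Z$.

For large $j$, the map $\psi^j(\cdot,\cdot,z)$ satisfies $d^+-d^-=33$ at $z=\delta$, and hence, by homotopy, for every $z\in[-\delta,\delta]$. On the other hand, $(\psi^j_1,\psi^j_2)(\cdot,\cdot,z)$ has exactly $33$ zeros in $\mathcal{B}$, counted with multiplicity. By the last statement of (A3), its real zeros have total multiplicity at least $|d^+|+|d^-|\geq33$. So all its zeros in $\mathcal{B}$ are real.

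\emph{Step 3. Rescaling.} For each Taylor coefficient $a$ of $\psi^j_1$ at $\zeta_j$ of degree $l<3$, consider the number $|a|^{1/(3-l)}$. For each Taylor coefficient $a$ of $\psi^j_2$ at $\zeta_j$ of degree $l<11$, consider $|a|^{1/(11-l)}$. Let $\rho_j$ be the largest of all these numbers. Then $\rho_j>0$ and $\rho_j\to0$. By the Cauchy estimates, along a subsequence,
\[
\rho_j^{-3}\psi^j_1(\zeta_j+\rho_j\,\cdot)\to\tilde f\,,\qquad\rho_j^{-11}\psi^j_2(\zeta_j+\rho_j\,\cdot)\to\tilde\varphi
\]
locally uniformly in $\C^3$. The limits are polynomials with leading forms $f$ and $\varphi$, and at least one of their lower order coefficients has modulus $1$. Moreover, $\deg_x\tilde\varphi\le2$, and the quadratic part of $\tilde f$ lies in $\ker\lambda$.

For real $z$ the zeros of $(\tilde f,\tilde\varphi)(\cdot,\cdot,z)$ are isolated. By (A3) they are limits of zeros of the rescaled maps, so they are real by Step 2. Let $\zeta$ be given by Lemma \ref{lem:rigid}. The quadratic part of $\tilde f=f(\cdot-\zeta)$ is $-\zeta\cdot\nabla f$, and applying $\lambda$ gives $\zeta=0$. So $\tilde f=f$, and $f$ divides $\tilde\varphi-\varphi$. Since $\deg_x(\tilde\varphi-\varphi)\le2<\deg_xf$, we have $\tilde\varphi=\varphi$. Thus all lower order coefficients vanish, a contradiction.
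\end{pf}

The computation in Step 1 also applies to small complex $z\neq0$, so the zero of $g$ has finite multiplicity. Steps 2 and 3 use only a sequence of parameter values tending to $0$, so they apply to analytic deformations with several parameters. By the versality theorem \cite[\S8]{AGV}, every $C^\infty$ deformation of a germ of finite multiplicity is induced from a fixed polynomial deformation, up to a change of variables and multiplication by an invertible matrix. Hence not even a $C^\infty$ homotopy removes the zero of $g$. This gives a negative answer to the question of Coffman and Lebl \cite{CL} mentioned in the Introduction.

We conclude by combining Theorems \ref{thm:crit}, \ref{thm:plane}, and \ref{thm:three} with Lemma \ref{lem:stab}.

\begin{cor}
Consider the property that problem \eqref{bvp} has a branch at $\tilde\xi$ for every $G$ which satisfies \eqref{assG} and has resultant $g$ near $\tilde\xi$.
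\begin{enumerate}
\item[(i)] If $\tilde\xi$ is an isolated zero and $Dg(\tilde\xi)$ has rank at least $n-2$, the property holds if and only if $\ind(g,\tilde\xi)\neq0$. For $n=2$ this covers all isolated zeros.
\item[(ii)] For every $n\ge3$, it holds for some polynomial $g$ at an isolated zero of index $0$.
\item[(iii)] For every $n\ge2$, it holds for some polynomial $g$ at a zero which is not isolated.
\end{enumerate}
\end{cor}

\end{document}
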